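\documentclass[prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textit{#1:}}}

\begin{document}

\title{Confined complex ghosts form mesons of complex mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It has been argued that a confining gauge field turns the complex ghosts of a non-local scalar into physical states of real mass. We settle this question in four-dimensional lattice gauge theory, treating the infinite-derivative operator and its back-reaction exactly. At strong coupling, for heavy modes and any number of colours, we prove confinement: each two-ghost continuum is replaced by one isolated meson pole. Conjugate ghosts give a real mass, but two ghosts of the same complex mass do not. At infinite coupling and large $N$ we find the whole meson spectrum for arbitrary ghost masses, and the complex mesons survive a Euclidean invariant continuum limit. Finally, for every gauge coupling and every stable polynomial potential, the gauge-invariant sector is reflection positive if and only if the kinetic operator has at most two derivatives. String-inspired and Lee--Wick scalars are both covered.
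\end{abstract}

\maketitle

\head{Introduction}
By Ostrogradsky's argument, an equation of motion of order higher than two carries modes of negative kinetic energy. The models suggested by string field theory,
\be
L=\tfrac12\,\phi f(\Box)(\Box-m^2)\phi-V(\phi),
\ee
can avoid such ghosts in one vacuum. In a vacuum with $V''\neq0$ they acquire infinitely many modes with complex conjugate masses \cite{Koshelev}. Lee--Wick models \cite{LW} have finitely many.

Frasca, Ghoshal and Koshelev \cite{FGK} proposed to remove these modes by coupling $\phi$ to a confining gauge field. They expand to leading order about a classical background, take the local limit of the gluon propagator, and conclude that the ghosts become physical states with real masses. Related confinement scenarios appear in \cite{LMC,Oda2}. Bound states of two conjugate ghosts were later found by summing bubble diagrams \cite{AKS,Oda1}. Building on \cite{Baulieu}, Ref.~\cite{AKPS} argues that the resummed two-point function of such a pair is reflection positive. On the other hand, ghost pairs spoil perturbative unitarity \cite{KK,Strumia}.

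The exact results that we know of do not decide what confinement does. Failure of reflection positivity is proved for free fields with rational propagators \cite{Arici}, and for propagators that are assumed to have complex singularities \cite{HK}. A coloured propagator may have both defects in a healthy theory, so the question has to be asked of colour singlets. For improved lattice actions, the loss of positivity is a known cutoff effect \cite{LuW}.

Here we compute the singlet spectrum without truncation. Theorem~\ref{t1} proves confinement and locates the bound states. Theorem~\ref{t2} gives the complete meson spectrum at infinite coupling and large $N$, with a continuum limit. Theorem~\ref{t3} shows that no value of the coupling makes the singlet sector positive. Thus the confinement proposed in \cite{FGK} holds in the regimes of the first two theorems, while the reality of the resulting masses fails.

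\head{Appearance of ghosts}
We use the gauged non-local action of Appendix B of \cite{FGK}, on the periodic Euclidean lattice $(\mathbb Z/L\mathbb Z)^4$ with $L\ge4$ even and spacing $a$. The links carry $U_{xy}=U_{yx}^\dagger\in SU(N)$, $N\ge2$, and the sites carry $n_f$ flavours of fundamental scalars. Put
\be
(A\phi)_x=\sum_{y\sim x}U_{xy}\phi_y,\qquad h=\epsilon\,(8-s_0-A),\qquad \epsilon=(aM)^{-2}.
\ee
Here $M$ is the scale of non-locality and $\|A\|\le8$. The constant $s_0$ is an additive renormalization, and for $s_0=0$ the operator $h$ is the lattice version of $-D^2/M^2$. The action is
\be\label{S}
S=-\frac{\beta}{N}\sum_p\re\tr U_p+\langle\phi,\G(h)\phi\rangle+\sum_xV(|\phi_x|^2).
\ee
The function $\G$ is entire, real on the real axis and positive on $[-\epsilon s_0,\infty)$. The potential is a polynomial bounded below on $[0,\infty)$. The measure $e^{-S}$ is therefore positive and normalizable.

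In Theorems~\ref{t1} and~\ref{t2} we take $V=0$ and assume that the zeros $-z_j$ of $\G$ are simple, as in the main argument of \cite{FGK}. The free modes have masses $\omega_j^2=M^2z_j$, and the non-real $z_j$ are the complex ghosts. We write $r_j=1/\G'(-z_j)$ and $z_{\bar\jmath}=\bar z_j$. Two examples are
\be\label{ex}
\G_{\rm LW}(s)=(s+z)(s+\bar z),\quad z\notin\mathbb R,\qquad\qquad \G_{\rm SFT}(s)=e^s(s+\mu)+c,\quad c>e^{-1-\mu}.
\ee
The second has infinitely many zeros, all simple and none real.

For $n_f\ge2$ and polynomials $P,Q$, consider the local colour singlet $O_{P,Q}(x)=(\phi_1^\dagger P(h))_x\,(Q(h)\phi_2)_x$. Integrating out the scalars gives exactly
\be\label{corr}
C_{P,Q}(x)\equiv\frac1N\big\langle O_{P,Q}(x)\,(\phi_2^\dagger\phi_1)_0\big\rangle
=\frac1N\big\langle\tr\,[f(h)(0,x)\,g(h)(x,0)]\big\rangle,\qquad f=\frac P\G,\quad g=\frac Q\G .
\ee
The last average is over links, with the Wilson weight times $\det\G(h)^{-n_f}$. We take it as the definition of $C_{P,Q}$ when $n_f=1$.

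If a contour $\Gamma$ encloses the spectrum of $h$ and avoids the zeros of $\G$, Cauchy's theorem gives
\be\label{ML}
f(h)=\sum_{-z_j\ {\rm inside}\ \Gamma}\frac{r_jP(-z_j)}{h+z_j}-\frac1{2\pi i}\oint_\Gamma\frac{f(s)\,ds}{h-s}.
\ee
This reduces (\ref{corr}) to pairs of resolvents without discarding any of the infinitely many modes. The pair $(j,k)$ has weight
\be
R_{jk}=r_jr_k\,P(-z_j)\,Q(-z_k).
\ee
Within any finite list of pairs, interpolating polynomials $P,Q$ make exactly one chosen weight non-zero. Hence every pole found below occurs in the correlator of some local singlet.

For $U=1$, the pair $(j,k)$ contributes at zero momentum a continuum of energies $E_j(\mathbf q)+E_k(-\mathbf q)$, which describes two ghosts moving apart. As in 't~Hooft's model \cite{tH}, we take confinement to mean that these continua disappear and only bound-state poles remain.

\head{Proof of Confinement}
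Set $s_0=0$ and $\eta=(|\beta|+\epsilon)^{1/3}$. In infinite volume define
\be
\mathcal C(\xi)=\sum_{t\ge0}\Big(\frac{\xi}{\epsilon^2}\Big)^t\sum_{\mathbf x}C_{P,Q}(t,\mathbf x).
\ee
A state of mass $\mathcal M$ is a pole at $\xi=\epsilon^2e^{a\mathcal M}$, so real masses correspond to $\xi>0$.

\begin{theorem}\label{t1}
Fix $\G,N,n_f$ and a number $X>0$ different from all $|z_jz_k|$. For sufficiently small $\eta$ the infinite-volume limit exists, and for all $P,Q$
\be\label{poles}
\mathcal C(\xi)=\sum_{|z_jz_k|<X}\frac{R_{jk}Z_{jk}}{1-\xi/\xi_{jk}}+\big(\text{a function holomorphic in }|\xi|<X\big).
\ee
The numbers $\xi_{jk}=z_jz_k\,(1+O(\eta))$ and $Z_{jk}=(z_jz_k)^{-1}(1+O(\eta))$ do not depend on $P,Q$. The numbers $\xi_{j\bar\jmath}$ and $Z_{j\bar\jmath}$ are exactly real and positive. If $z_j$ is not real, then $\xi_{jj}$ is not positive.
\end{theorem}

The free lattice mass $m_j$ obeys $e^{am_j}=(z_j/\epsilon)(1+O(\epsilon))$. The theorem therefore says that
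\be
a\mathcal M_{jk}=am_j+am_k+O(\eta)\pmod{2\pi i}.
\ee
There is no pole at a single ghost mass and no two-ghost cut. The proof adapts the decoupling of hyperplanes used for ordinary glueballs and mesons \cite{Schor}.

\begin{proof}
\emph{Step 1: complex weights.} Call \emph{slab} $i$ the set of links joining the times $i-1$ and $i$. Give finitely many slabs complex weights $|w_i|\le1/\eta$, and the others weight $1$. The effective gauge action is a sum over closed paths, coming from the plaquettes and from the determinant. Multiply each term by $w_i$ for each crossing of slab $i$.

Appendix A shows that, for small $\eta$, the normalized average $\langle\cdot\rangle_w$ has an infinite-volume limit with the following properties:
\begin{itemize}
\item It is holomorphic in $w$ and invariant under spatial translations.
\item A function $F$ of $n$ links obeys $|\langle F\rangle_w|\le3^n\sup|F|$.
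\item At $w_i=0$ it is the product of averages on the two sides of slab $i$ and Haar measure in the slab.
\end{itemize}

\emph{Step 2: two resolvents.} Let $z_*=\min_j|z_j|$, or $z_*=1$ if there are no zeros. Fix $\rho>z_*$ with $\rho z_*>2X$ and no zero on the circle of radius $\rho$. For $z_*\le|z|\le\rho$ put $\kappa=\epsilon/(z+8\epsilon)$. Then
\[
(h+z)^{-1}(x,y)=\frac1{z+8\epsilon}\sum_{\gamma:x\to y}\kappa^{|\gamma|}U(\gamma),
\]
where $U(\gamma)$ is the product of the links along $\gamma$. For two such values $z,z'$ define
\be
F_t(w)=\sum_{\gamma,\gamma'}\kappa^{|\gamma|-t}\kappa'^{\,|\gamma'|-t}\,w^\gamma w^{\gamma'}\,\Big\langle\frac1N\tr U(\gamma)U(\gamma')^\dagger\Big\rangle_w .
\ee
The paths run from the origin to a common site at time $t$. The monomial $w^\gamma$ is the product of the weights of all crossings made by $\gamma$, with one factor of each of $w_1,\dots,w_t$ omitted.

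At most $\binom{t+m}{m}8^m$ paths of length $t+m$ advance by $t$ in time, and each has $|w^\gamma|\le\eta^{-m}$. Since $24|\kappa|/\eta\le1/4$ for small $\eta$, and likewise for $\kappa'$,
\be\label{Fb}
|F_t(w)|\le\Big[3^t\sum_{m\ge0}\binom{t+m}{m}4^{-m}\Big]^2\le16^{t+1}.
\ee
The same estimate gives $F_0=1+O(\eta)$.

\emph{Step 3: factorization.} For $\sigma,\tau\in\{0,1\}$, let $F_t^{\sigma\tau}(w_1,\dots,w_t)$ be $F_t$ with $w_0=\sigma$, $w_{t+1}=\tau$ and all further weights equal to $1$. If $w_i=0$ with $1\le i\le t$, each path crosses slab $i$ exactly once. The Haar integrals
\be\label{haar}
\int dU\,U=0,\qquad\int dU\,UYU^\dagger=\frac{\tr Y}N\,\mathbf 1
\ee
force the two paths to use the same link, and split the normalized trace into a product. Hence
\be\label{fact}
F_t^{\sigma\tau}\big|_{w_i=0}=F^{\sigma0}_{i-1}(w_1,\dots,w_{i-1})\,F^{0\tau}_{t-i}(w_{i+1},\dots,w_t).
\ee

Let $\Delta_i$ be evaluation at $w_i=1$ minus evaluation at $w_i=0$. Put $b_n^{\sigma\tau}=\Delta_1\cdots\Delta_nF_n^{\sigma\tau}$ and $b^{\sigma\tau}(\zeta)=\sum_{n\ge0}b_n^{\sigma\tau}\zeta^n$. Cauchy's estimate and (\ref{Fb}) give $|b_n^{\sigma\tau}|\le16\,[16\eta/(1-\eta)]^n$. So on any fixed disc, for small $\eta$, each $b^{\sigma\tau}$ is holomorphic and equal to $1+O(\eta)$.

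Now write evaluation at $w_i=1$ as $\Delta_i$ plus evaluation at $w_i=0$, for every $1\le i\le t$. Expanding and using (\ref{fact}) at each vanishing weight, we obtain for the physical weights $w=1$
\be
F(\zeta)\equiv\sum_{t\ge0}F_t\,\zeta^t=b^{11}(\zeta)+\frac{\zeta\,b^{10}(\zeta)\,b^{01}(\zeta)}{1-\zeta\,b^{00}(\zeta)}.
\ee
By Rouch\'e's theorem, on any fixed disc of radius larger than $1$ the only singularity of $F$ is one simple pole. Its principal part is $Z/(1-\zeta/\zeta_0)$, with $\zeta_0$ and $Z$ both equal to $1+O(\eta)$. All estimates are uniform in $z,z'$.

\emph{Step 4: sum over the modes.} The two resolvents contribute $d^{-1}F(\xi/d)$ to $\mathcal C(\xi)$, where $d=(z+8\epsilon)(z'+8\epsilon)$. Insert (\ref{ML}) for $f$ and $g$, with $\Gamma$ the circle of radius $\rho$. If $z$ or $z'$ lies on $\Gamma$, then $|\xi/d|\le2/3$ for $|\xi|<X$ and small $\eta$. These terms are holomorphic and bounded, and so are their contour integrals. The remaining finite sum gives (\ref{poles}).

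For $z'=\bar z$, complex conjugation exchanges $\gamma$ and $\gamma'$, so $F_t$ is real at $w=1$. The unique pole and its residue are then real, and they are positive by their asymptotic values. For non-real $z_j$, the limit $z_j^2$ of $\xi_{jj}$ lies outside $[0,\infty)$.
\end{proof}

A single flavour does not remove the effect. For $n_f=1$, define $O_{P,Q}$ with $\phi_1=\phi_2$. Its mean at fixed $U$ depends only on the product $PQ$. Thus the correlator of $O_{P,Q}-O_{PQ,1}$ with $\phi^\dagger\phi$ is exactly $N(C_{P,Q}-C_{PQ,1})$, and interpolation isolates every pole with $j\ne k$. If $z_j$ is not real and $z_k$ is any third zero, $z_jz_k$ and $\bar z_jz_k$ cannot both be positive. So a non-real mass is again present.

\head{Spectrum at infinite coupling}
The modes in Theorem~\ref{t1} are heavy in lattice units. At $\beta=0$ and large $N$ this restriction can be dropped. The path summation we use is the one known for ordinary quarks \cite{largeN}.

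Let $\hat C(p)=\lim_{N\to\infty}\sum_xe^{ipx}C_{P,Q}(x)$ and $\hat p^2=\sum_\mu(2-2\cos p_\mu)$. For $-z$ outside the interval
\[
I=\epsilon\,[\,8-s_0-2\sqrt7,\ 8-s_0+2\sqrt7\,]
\]
define $\theta(z)$ and $u(z)$ by
\be
2\sqrt7\cosh\theta=8-s_0+z/\epsilon,\qquad\re\theta>0,\qquad u=e^{-\theta}/\sqrt7 .
\ee
For a pair $z,z'$ put $\Theta=\theta+\theta'$ and
\be\label{mass}
\mu^2(z,z')=(e^\Theta-1)(7-e^{-\Theta}),\qquad\mathcal Z(z,z')=\frac{1-u^2u'^2}{(1-u^2)(1-u'^2)}.
\ee

\begin{theorem}\label{t2}
Let $\beta=0$.

(a) For every $\epsilon>0$ and every $L$, the limit $\hat C$ exists. It is an $L$-independent function of $\hat p^2$, meromorphic in the whole complex plane, and its principal parts are
\[
\epsilon^{-2}\,\frac{R_{jk}\,\mathcal Z(z_j,z_k)}{\hat p^2+\mu^2(z_j,z_k)} .
\]
For conjugate pairs $\mu^2$ and $\mathcal Z$ are positive. For non-real $z_j$, $\mu^2(z_j,z_j)\notin[0,\infty)$.

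(b) Suppose that $\G$ has zeros but no real ones. Suppose also that $f(k^2)$ and $g(k^2)$ are $O(|k|^{-4})$ as $\re k\to\pm\infty$, uniformly in each horizontal strip. Fix $\Lambda>0$ and set
\[
s_0=8-2\sqrt7,\qquad\delta=a^2\Lambda^2/6,\qquad\epsilon^{-1}=\sqrt7\,\delta^2,\qquad\hat p^2=a^2q^2.
\]
As $a\to0$, $(\epsilon a)^2\hat C$ converges, locally uniformly away from the poles, to a meromorphic function of $q^2$ with principal parts
\be\label{cont}
\frac43\,\frac{R_{jk}}{q^2+\mathcal M_{jk}^2},\qquad\mathcal M_{jk}^2=\Lambda^2\big(\sqrt{z_j}+\sqrt{z_k}\big),\qquad\re\sqrt{z_j}>0.
\ee
For $P=Q=1$, some pole with the smallest $\re\mathcal M^2$ is non-real and has non-zero residue.
\end{theorem}

\begin{proof}
\emph{Large $N$.} We use two published facts about a fixed non-trivial reduced word $W$ in independent Haar $U(N)$ matrices and their inverses. First, the mean of $N^{-1}\tr W$ tends to zero \cite{Voi}. Second, a $\lambda$-Lipschitz real function of these matrices, in the Hilbert--Schmidt metric, deviates from its mean by more than $t$ with probability at most $2e^{-cNt^2/\lambda^2}$ \cite{MM}.

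For $N^{-1}\tr W$ one has $\lambda=O(N^{-1/2})$. So for each $t>0$ the event $|\tr W|>tN$ has probability $O(e^{-c'N^2})$. The same holds for $SU(N)$, because a Haar $U(N)$ matrix is a Haar $SU(N)$ matrix times an independent phase. At fixed $L$, the determinant changes probabilities by a factor at most $e^{CN}$. Therefore $\langle N^{-1}\tr W\rangle\to0$ in the full theory.

For polynomial $f$, cancelling backtracks gives $f(h)(0,x)=\sum_\gamma f_{|\gamma|}U(\gamma)$, summed over non-backtracking paths from $0$ to $x$. Here $f_n$ is the kernel of $f(h)$ at distance $n$ on the $8$-regular tree, where $A$ is the adjacency operator and the spectrum of $h$ is $I$. Distinct non-backtracking paths are distinct reduced words. So for polynomial $f,g$
\be\label{tree}
\hat C(p)=\sum_{n\ge0}f_ng_n\,\mathcal N_n(p),
\ee
where $\mathcal N_n(p)$ sums $e^{ipx}$ over the endpoints of the non-backtracking paths of length $n$. By Cauchy--Schwarz, the right side and the finite-$N$ expression are both bounded by $\sup|f|\sup|g|$, with suprema over $\epsilon[-s_0,16-s_0]$. Uniform approximation extends (\ref{tree}) to our $f$ and $g$.

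\emph{Part (a).} With $\alpha=8-\hat p^2$ we have $\mathcal N_0=1$, $\mathcal N_1=\alpha$, $\mathcal N_2=\alpha^2-8$, and $\mathcal N_{n+1}=\alpha\mathcal N_n-7\mathcal N_{n-1}$ for $n\ge2$. Hence
\[
\sum_nv^n\mathcal N_n=\frac{1-v^2}{1-\alpha v+7v^2},\qquad|v|<1/7 .
\]
On the tree, $(h+z)^{-1}$ has kernel $\epsilon^{-1}u^{n+1}/(1-u^2)$, as substitution shows. Taking $v=uu'$, a pair of resolvents contributes to (\ref{tree}) exactly
\be\label{pair}
\epsilon^{-2}\,\frac{\mathcal Z(z,z')}{\hat p^2+\mu^2(z,z')}.
\ee
The factor $\mathcal Z$ is uniformly bounded because $|u|^2,|u'|^2<1/7$. Moreover (\ref{mass}) gives
\be\label{low}
|\mu^2|\ge6\re\Theta .
\ee
Use (\ref{ML}) on the tree, with $\Gamma$ the ellipse $\re\theta(-s)=\tau$. By (\ref{low}), the terms containing a contour integral are holomorphic for $|\hat p^2|<6\tau$. As $\tau$ can be arbitrarily large, this proves meromorphy and identifies the principal parts.

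Since $\mu^2=7e^\Theta+e^{-\Theta}-8$ and $\re\Theta>0$, we have $\mu^2\in[0,\infty)$ exactly when $\im\Theta\in2\pi\mathbb Z$. This holds for $z'=\bar z$, where also $\mathcal Z=(1-|u|^4)/|1-u^2|^2>0$. For $z'=z$ it forces $\cosh\theta$, and hence $z$, to be real.

\emph{Part (b).} Now $2\sinh(\theta/2)=\delta\sqrt z$. At fixed $z,z'$ it follows that $\mu^2/a^2\to\Lambda^2(\sqrt z+\sqrt{z'})$ and $\mathcal Z\to4/3$.

Choose $\sigma>0$ different from all $\re\sqrt{z_j}$. Take the ellipse $\theta=\delta(\sigma+iy)$, $|y|\le\pi/\delta$. On it $s=k^2$ with $k=(2i/\delta)\sinh(\theta/2)$, and for small $\delta$
\[
|\im k|\le2\sigma,\qquad\frac{2|y|}\pi\le|\re k|,\qquad\Big|\frac{ds}{dy}\Big|\le4|k| .
\]
By hypothesis, $f(k^2)$ and $g(k^2)$ have finitely many poles in this strip. So for small $\delta$ the enclosed poles are those with $\re\sqrt{z_j}<\sigma$. Also $|f\,ds|$ and $|g\,ds|$ are bounded by $C(1+|y|)^{-3}dy$, uniformly in $\delta$.

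If $z$ or $z'$ is on the contour, (\ref{low}) gives $|\mu^2|/a^2\ge\Lambda^2\sigma$. By dominated convergence, the contour terms converge to functions holomorphic in $|q^2|<\Lambda^2\sigma$. The finitely many other terms give (\ref{cont}), and $\sigma$ can be arbitrarily large.

Finally let $P=Q=1$. Among the zeros with smallest $\re\sqrt{z_j}$, choose the one with largest $\im\sqrt{z_j}$. This imaginary part is positive, and no other pair has the sum $2\sqrt{z_j}$. The corresponding residue is $\frac43r_j^2\ne0$.
\end{proof}

Both examples (\ref{ex}) satisfy the hypotheses of (b) with $P=Q=1$, and $\G_{\rm SFT}$ does so for all $P,Q$. For $\G_{\rm LW}$, partial fractions give the limit in closed form:
\be
(\epsilon a)^2\hat C\ \longrightarrow\ \frac{2\Lambda^4}{3(\re\sqrt z)^2}\;\frac1{Y\,\big[Y^2+4\Lambda^4(\im\sqrt z)^2\big]},\qquad Y=q^2+2\Lambda^2\re\sqrt z .
\ee
Confining a four-derivative scalar thus produces a meson with a six-derivative propagator, which has one real pole and a new pair of complex ghosts.

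\head{Survival of ghosts at every coupling}
We now allow any $\beta$, $\epsilon$, $N$, $n_f$ and $V$, and zeros of any multiplicity. Let $\vartheta$ be the reflection $t\to-t$. By an \emph{observable} we mean a bounded, continuous, gauge-invariant function of finitely many variables at times $t\ge0$. The squared norm of the state created by an observable $F$ is $\langle\overline{\vartheta F}\,F\rangle$. Reflection positivity is the statement that it is never negative.

\begin{theorem}\label{t3}
If $\G$ is a polynomial of degree at most one, the theory (\ref{S}) is reflection positive. Otherwise there are two real observables $\chi_\pm$, independent of $\beta$, and a constant $c>0$, such that $\Pi_{\sigma\tau}=\langle\vartheta\chi_\sigma\,\chi_\tau\rangle$ obeys
\[
\det\Pi\le-c\qquad\text{for all sufficiently large }L .
\]
Hence there is a gauge-invariant state of negative norm in every large volume and in every infinite-volume limit.
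\end{theorem}

Criteria for reflection positivity in terms of the couplings across the reflection plane were given in \cite{JJ}, under factorization hypotheses. Here the couplings have infinite range, depend on the links on both sides, and act on unbounded fields. The idea is to use $\phi$ at the origin as a colour frame, so that singlet observables can test the kinetic kernel.

\begin{proof}
For linear $\G$ the action is $S_++\vartheta S_+$, with $S_+$ supported in $0\le t\le L/2$. The norm is then an integral of a squared modulus over the two fixed planes, as in \cite{OS}.

Now let $\G$ be nonlinear. Write $K=\G(h)$, and let $K_1$ be its scalar kernel on $\mathbb Z^4$ for $U=1$. By Lemma~\ref{hankel} in Appendix B, there is a real finitely supported function $e_x$, vanishing for $t\le0$, with
\be\label{q}
\sum_{x,y}e_x\,K_1(x,\vartheta y)\,e_y=1 .
\ee

Let $B=[-n,n]^4$ contain the support of $e$, and let $B_+$ be its part with $t\ge0$. Let $W_x$ be the transporter along a fixed path in $B_+$ from $x$ to $0$. Put $(v_+)_x=e_xW_x\phi_0$, and let $v_-$ be the mirror image of $v_+$. With $\chi(r)=\max(0,1-|r|/\delta)$ and a new parameter $0<\delta<1$, define for $\sigma\in\{0,\pm\}$ the observables
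\be
\chi_\sigma=\chi(|\phi_0|-1)\prod_{p\subset B_+}\chi(\|U_p-1\|)\prod_{x\in B_+\setminus\{0\}}\chi\big(|\phi_x-\sigma(v_+)_x|\big).
\ee

In $\Pi_{\sigma\tau}$ substitute $\phi=\phi'+\sigma v_-+\tau v_+$. This leaves $\phi_0$ unchanged and has unit Jacobian. The four entries become integrals of $e^{-S_{\sigma\tau}}$ against one common measure with density $\vartheta\chi_0\,\chi_0$, where $S_{\sigma\tau}$ is the shifted action. Let $\mathbb E_{\sigma\tau}$ be the corresponding normalized averages. Jensen's inequality gives
\be\label{jensen}
\log\frac{\Pi_{+-}\Pi_{-+}}{\Pi_{++}\Pi_{--}}\ \ge\ \mathbb E_{++}[S_{++}-S_{+-}]+\mathbb E_{--}[S_{--}-S_{-+}].
\ee
The potential contributes $O(\delta)$ to each difference, since $|\phi'|\le\delta$ on the support of $e$. Thus
\be\label{diff}
S_{++}-S_{+-}=4\re\langle v_+,K(\phi'+v_-)\rangle+O(\delta),\qquad
S_{--}-S_{-+}=-4\re\langle v_+,K(\phi'-v_-)\rangle+O(\delta).
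\ee

Every plaquette of $B$ is within $\delta$ of $1$. In an axial gauge, every link of $B$ is therefore within $C_n\delta$ of $1$. Paths leaving $B$ are exponentially suppressed, by (\ref{decay}). Using (\ref{q}), we find
\[
\langle v_+,Kv_-\rangle=1+o(1),\qquad
\langle v_+,K\phi'\rangle=\sum_xe_xK_1(x,0)+o(1)+T,\qquad|T|\le C\sum_{y\notin B}e^{-|y|}|\phi_y| .
\]
Here $o(1)$ means a quantity bounded by $Ce^{-n}+C_n\delta$, uniformly in $L$ and $\beta$.

The fields in $B$ are bounded independently of $n$. Lemma~\ref{moment} then bounds $\mathbb E_{\sigma\tau}|\phi_y|$ uniformly for $y\notin B$, so $\mathbb E_{\sigma\tau}|T|\to0$ as $n\to\infty$. The constant $\sum_xe_xK_1(x,0)$ cancels between the two terms of (\ref{jensen}). Choosing first $n$ large and then $\delta$ small, the right side of (\ref{jensen}) exceeds $7$.

Consequently $\det\Pi\le-(e^7-1)\Pi_{++}\Pi_{--}$. By Lemma~\ref{lower}, $\Pi_{++}$ and $\Pi_{--}$ are bounded below uniformly in $L$. The matrix $\Pi$ is real and symmetric, so it has a negative eigenvalue. The determinant bound passes to weak limits because $\chi_\pm$ are bounded, continuous and local.
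\end{proof}

\head{Discussion and Conclusion}
A strongly coupled gauge field confines complex ghosts but does not remove them. The antiparticle of a mode of mass $\omega$ has mass $\omega$, not $\bar\omega$. Gauss's law therefore permits the pairing $(\omega,\omega)$ as readily as $(\omega,\bar\omega)$. The second pairing gives the real, positive poles anticipated in \cite{FGK,AKS,AKPS}, which Theorems~\ref{t1} and~\ref{t2} establish in a gauge theory without resummation. The first gives colour singlets of complex mass. The Kugo--Ojima criterion \cite{KO} cannot exclude these, since it is a statement about colour charge.

The proofs of Theorems~\ref{t1} and~\ref{t3} use only compactness and (\ref{haar}). They hold for any compact gauge group and any non-trivial irreducible representation, with the plaquette action taken in that representation.

The results have three limitations.
\begin{itemize}
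\item The continuum limit in Theorem~\ref{t2} is taken at $\beta=0$ and $N=\infty$. It shows that the complex mesons need not sit at the cutoff, but it is not the asymptotically free limit, which we do not construct.
\item Theorem~\ref{t3} holds at each lattice spacing. It does not prevent positivity from returning in a limit where the higher derivatives become irrelevant \cite{LuW}.
\item We use the ordinary Euclidean integral and admit all gauge-invariant observables. Fakeon prescriptions \cite{Strumia}, special boundary conditions \cite{PS} and restricted sets of observables \cite{AKPS} change these rules and are not covered. Neither is gravity.
\end{itemize}
Within this setting, a unitary theory of complex ghosts needs some ingredient beyond gauge confinement.

\section*{Appendix A: Strong coupling with complex weights}

We prove the three properties used in Step 1 of Theorem~\ref{t1}. The following is a standard high-temperature estimate (compare \cite{OS}). Norms are supremum norms.

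\begin{lemma}\label{cluster}
On a finite lattice, let the complex functions $\Phi_\alpha$ depend on non-empty sets of links $X_\alpha$. Put $g_\alpha=e^{-\Phi_\alpha}-1$, and suppose that $\sum_{\alpha:X_\alpha\ni\ell}3^{|X_\alpha|}\|g_\alpha\|\le1/3$ for every link $\ell$. Then the partition function is non-zero, and $|\langle F\rangle|\le3^{|D|}\|F\|$ whenever $F$ depends only on the links in $D$.
\end{lemma}

\begin{proof}
For a set of links $Y$ let $Z_Y(F)=\int dU\,F\prod_{X_\alpha\subset Y}(1+g_\alpha)$ and $Z_Y=Z_Y(1)$. We prove by induction on $|Y|$ that, for $\ell\in Y$ and $D\subset Y$,
\[
Z_Y\neq0,\qquad|Z_{Y\setminus\ell}|\le2|Z_Y|,\qquad|Z_Y(F)|\le3^{|D|}\|F\|\,|Z_Y|.
\]
The cases of empty $Y$ or $D$ are trivial. Otherwise, expand the factors whose sets meet $D$, and integrate over the links in $D$. Each family of $g_\alpha$'s leaves a term $Z_{Y\setminus D}(F')$. Here $F'$ depends on at most $\sum|X_\alpha|$ links and $\|F'\|\le\|F\|\prod\|g_\alpha\|$. By induction,
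\[
|Z_Y(F)|\le\|F\|\,|Z_{Y\setminus D}|\prod_{X_\alpha\cap D\neq\emptyset}\big(1+3^{|X_\alpha|}\|g_\alpha\|\big)\le e^{|D|/3}\,\|F\|\,|Z_{Y\setminus D}| .
\]
For $F=1$ and $D=\{\ell\}$, separating the empty family gives $|Z_Y-Z_{Y\setminus\ell}|\le(e^{1/3}-1)|Z_{Y\setminus\ell}|$. This proves the first two claims. Then $|Z_{Y\setminus D}|\le2^{|D|}|Z_Y|$, and $2e^{1/3}<3$ gives the third.
\end{proof}

Since $\G(0)>0$, $\log\G$ is holomorphic on some disc $|s|\le2\rho_0$. For small $\epsilon$, its Taylor coefficients at $8\epsilon$ are bounded by $C\rho_0^{-n}$. Thus $n_f\operatorname{Tr}\log\G(8\epsilon-\epsilon A)$ is a constant plus a sum over rooted closed paths, and a path of length $n$ has a term of norm at most $Cn_fN(\epsilon/\rho_0)^n$. At most $2n8^n$ such paths contain a given link.

The weights multiply this term by at most $\eta^{-n}$, and a plaquette term by at most $\eta^{-2}$. As $|\beta|/\eta^2\le\eta$ and $\epsilon/\eta\le\eta^2$,
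\[
\sup_\ell\sum_{\alpha:X_\alpha\ni\ell}3^{|X_\alpha|}\|\Phi_\alpha\|=O(\eta).
\]
For small $\eta$, Lemma~\ref{cluster} therefore applies to $\lambda\Phi$ for all complex $|\lambda|\le2$, uniformly in $w$ and in the volume.

The Taylor coefficients of $\langle F\rangle$ at $\lambda=0$ are sums of joint Haar cumulants of $F$ and the $\Phi_\alpha$. These vanish unless the supports form a connected family. The sums converge absolutely and uniformly in the volume, because the terms decay exponentially with the path length. So each coefficient has a limit, which is the same for periodic and free boundary conditions.

By Vitali's theorem, $\langle F\rangle_w$ converges at $\lambda=1$. The limit is holomorphic in $w$, invariant under spatial translations, and obeys the bound of the lemma. With free boundaries and $w_i=0$, no term contains a link of slab $i$ or links from both of its sides. This gives the factorization.

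\section*{Appendix B: Estimates for the gauged non-local field}

Since $\G$ is entire, $K=\sum_mc_mA^m$ with
\be\label{decay}
\sum_{m\ge r}|c_m|\,8^m\le Ce^{-r}.
\ee
This bounds the total contribution of paths of length at least $r$. In particular $\|K(x,y)\|\le Ce^{-|x-y|}$, where $|\cdot|$ is the graph distance. Also $K\ge k_0>0$. Both bounds are uniform in $U$ and $L$.

\begin{lemma}\label{hankel}
If $\G$ is not a polynomial of degree at most one, a function $e$ obeying (\ref{q}) exists.
\end{lemma}

\begin{proof}
Otherwise the quadratic form in (\ref{q}) is never positive. Take $e$ to be a function of time multiplied by the normalized indicator of a growing spatial cube. In the limit, the Hankel matrix $(m_{i+j})_{i,j\ge0}$ is positive semidefinite, where
\[
m_n=-\int_{-\pi}^\pi\frac{dp}{2\pi}\,e^{ip(n+2)}\,\G\big(\epsilon(2-2\cos p-s_0)\big).
\]
Thus $m_{2n}\ge0$ and $m_{i+j}^2\le m_{2i}m_{2j}$. If $m_2>0$, log-convexity gives $m_{2n}\ge m_0(m_2/m_0)^n>0$. This is impossible, because $\G$ is entire and so $m_n$ decays faster than any exponential.

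Hence $m_2=0$, and $m_{1+j}^2\le m_2m_{2j}$ gives $m_n=0$ for all $n\ge1$. So $\G$ is a polynomial of degree at most two, and its quadratic coefficient is $-m_0/\epsilon^2\le0$. Positivity of $\G$ at large argument forces this coefficient to vanish, a contradiction.
\end{proof}

\begin{lemma}\label{moment}
Condition on all links and on the scalars in a set $B$, possibly empty, with $|\phi_x|\le b$ on $B$. Then $\mathbb E|\phi_y|^2\le C(1+b^2)$ for $y\notin B$, with $C$ independent of $B$, $y$, $U$ and $L$.
\end{lemma}

\begin{proof}
Let $J$ be multiplication by $e^{-\alpha|x-y|}$. By (\ref{decay}) and Schur's test, $\|JKJ^{-1}-K\|\le k_0/2$ for a small fixed $\alpha>0$. Put $\psi=J\phi\,1_{B^c}$. Integration by parts along the vector field $J^2\phi\,1_{B^c}$ gives
\[
\mathbb E\Big[\re\langle\psi,JK\phi\rangle+\sum_{x\notin B}J_x^2\,|\phi_x|^2V'(|\phi_x|^2)\Big]=Nn_f\sum_{x\notin B}J_x^2 .
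\]
The function $rV'(r)$ is bounded below on $[0,\infty)$. Moreover $\re\langle\psi,JK\phi\rangle\ge\frac12k_0\|\psi\|^2-Cb\|\psi\|$. Hence $\mathbb E\|\psi\|^2\le C(1+b^2)$, and $|\phi_y|\le\|\psi\|$.
\end{proof}

\begin{lemma}\label{lower}
For fixed $n$, $\delta$ and $\beta$, the entries $\Pi_{\sigma\sigma}$ have a positive lower bound independent of $L$.
\end{lemma}

\begin{proof}
Let $Y=\sum_{y\notin B}e^{-|y|}|\phi_y|$. By Lemma~\ref{moment} with the empty set, $Y\le C$ with probability at least $1/2$. Condition on exterior variables with this property.

Changing the links in $B$ changes $K(x,y)$ by at most $C_ne^{-|x|-|y|}$, since only paths through $B$ are affected. The exterior part of the action therefore changes by at most $C_nY^2$. Its coupling to the scalars in $B$ is at most $C_nY\|\phi_B\|$.

Subtract from the action its value at $U_B=1$, $\phi_B=0$. The difference is at least $k_0\|\phi_B\|^2-C'(1+\|\phi_B\|)$, and it is bounded above on bounded sets. The conditional density in $B$ is thus bounded below on the support of $\vartheta\chi_\sigma\,\chi_\sigma$, uniformly in $L$. This function is continuous, non-negative and not identically zero, so its integral is positive.
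\end{proof}

\begin{thebibliography}{99}
\bibitem{Koshelev} A.~S.~Koshelev, JHEP \textbf{04} (2007) 029; A.~S.~Koshelev and A.~Tokareva, Phys.\ Rev.\ D \textbf{102} (2020) 123518.
\bibitem{LW} T.~D.~Lee and G.~C.~Wick, Nucl.\ Phys.\ B \textbf{9} (1969) 209.
\bibitem{FGK} M.~Frasca, A.~Ghoshal and A.~S.~Koshelev, arXiv:2207.06394, Phys.\ Lett.\ B \textbf{841} (2023) 137924. See also arXiv:2202.09578.
\bibitem{LMC} J.~Liu, L.~Modesto and G.~Calcagni, JHEP \textbf{02} (2023) 140, arXiv:2208.13536.
\bibitem{Oda2} I.~Oda, arXiv:2605.01966.
\bibitem{AKS} M.~Asorey \emph{et al.}, JHEP \textbf{01} (2025) 113, arXiv:2408.16514.
\bibitem{Oda1} I.~Oda, arXiv:2602.05562.
\bibitem{Baulieu} L.~Baulieu \emph{et al.}, Phys.\ Rev.\ D \textbf{82} (2010) 025021.
\bibitem{AKPS} M.~Asorey, G.~Krein, M.~Pardina and I.~L.~Shapiro, arXiv:2511.15283.
\bibitem{KK} J.~Kubo and T.~Kugo, PTEP \textbf{2023} (2023) 123B02.
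\bibitem{Strumia} A.~Strumia, arXiv:2612.45415.
\bibitem{Arici} F.~Arici, D.~Becker, C.~Ripken, F.~Saueressig and W.~D.~van Suijlekom, arXiv:1712.04308. For free non-local examples see M.~Asorey, L.~Rachwa{\l} and I.~Shapiro, arXiv:1802.01036.
\bibitem{HK} Y.~Hayashi and K.-I.~Kondo, arXiv:2105.07487.
\bibitem{LuW} M.~L\"uscher and P.~Weisz, Nucl.\ Phys.\ B \textbf{240} (1984) 349.
\bibitem{tH} G.~'t~Hooft, Nucl.\ Phys.\ B \textbf{75} (1974) 461.
\bibitem{Schor} T.~Spencer, Commun.\ Math.\ Phys.\ \textbf{44} (1975) 143; R.~S.~Schor, Nucl.\ Phys.\ B \textbf{222} (1983) 71; A.~Francisco Neto, P.~A.~Faria da Veiga and M.~O'Carroll, J.\ Math.\ Phys.\ \textbf{45} (2004) 628.
\bibitem{largeN} H.~Kluberg-Stern, A.~Morel, O.~Napoly and B.~Petersson, Nucl.\ Phys.\ B \textbf{190} (1981) 504; O.~Martin, Phys.\ Lett.\ B \textbf{130} (1983) 411.
\bibitem{Voi} D.~Voiculescu, Invent.\ Math.\ \textbf{104} (1991) 201.
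\bibitem{MM} E.~S.~Meckes and M.~W.~Meckes, Electron.\ Commun.\ Probab.\ \textbf{18} (2013), no.~78.
\bibitem{JJ} A.~Jaffe and B.~Janssens, arXiv:1607.07126.
\bibitem{OS} K.~Osterwalder and E.~Seiler, Ann.\ Phys.\ \textbf{110} (1978) 440.
\bibitem{KO} T.~Kugo and I.~Ojima, Prog.\ Theor.\ Phys.\ Suppl.\ \textbf{66} (1979) 1.
\bibitem{PS} J.~Polonyi and A.~Siwek, arXiv:1004.0789.
\end{thebibliography}

\end{document}
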